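\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\let\mc\mathcal
\let\al\alpha
\let\eps\varepsilon
\let\om\omega
\let\Om\Omega
\let\der\partial
\let\geq\geqslant
\let\leq\leqslant
\let\on\operatorname
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\DD{{\mathbb D}}
\def\Ql{{\mathbb Q}_\ell}
\def\E{{\mc E}}
\def\Fil{{\on{Fil}}}
\def\Conf{{\on{Conf}}}
\def\bU{{\overline U}}
\def\bY{{\overline Y}}
\def\pD#1{{}^{\mathrm p}\!D^{\geq #1}}

\begin{document}

\title[Newton polygons of superelliptic curves]
{Newton polygons of superelliptic curves\\ over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

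\begin{abstract}
We consider the curves $y^r=F(x)$ over a fixed finite field $\F_q$ of
characteristic $p$, where $r\geq 3$ is prime to $p$ and $F$ is a squarefree
binary form of degree $rn$. Their Newton polygons lie above the
$\mu$-ordinary polygon, which has fractional slopes unless
$p\equiv 1 \pmod r$.

Let $q$ be large in terms of $p$ and $r$, and let $n\to\infty$. We show that the
proportion of curves attaining the $\mu$-ordinary polygon is at least
$1-\lfloor r/2\rfloor/(q-1)-o(1)$ and is bounded away from $1$.

To each vertex of the polygon we attach a vector bundle of bounded rank on the
projective line, and we determine the average number of its sections.
\end{abstract}

\keywords{Superelliptic curves, Newton polygons, $\mu$-ordinary curves,
Cartier operator, arithmetic statistics}
\subjclass[2020]{11G20 (11M38, 14F20, 14G15)}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

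\noindent{\bf 1.1.}
Fix a finite field $\F_q$ of characteristic $p$ and a family of curves whose
genus tends to infinity. How often is a curve of the family ordinary? This
problem was studied by Cais, Ellenberg and Zureick-Brown \cite{CEZ}, who gave a
probabilistic model and numerical data. For hyperelliptic curves in
characteristic $3$ it was solved by Garton, Thunder and Weir \cite{GTW}.

For superelliptic curves of odd prime degree in characteristic $2$,
Sankar \cite{Sa} proved that the proportion of ordinary curves is zero.
The obstruction is the group action, which forces the Newton polygon of a
cyclic cover to lie above the so-called {\it $\mu$-ordinary polygon},
see \cite{LMPT}. For cyclic covers the problem is therefore to decide how often
this polygon is attained.

Over $\overline\F_p$ the answer is known. Bouw \cite{Bo} found the generic
$p$-rank for large $p$. Lin, Mantovan and Singal \cite{LMS} treated the whole
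polygon for large $p$ and at most five branch points. Recently Blache \cite{Bl}
proved that the generic abelian cover of the line of degree prime to $p$ is
always $\mu$-ordinary. The remaining covers lie on a hypersurface whose degree
grows with the genus. Hence these theorems do not exclude that, over a fixed
field, almost all covers of large genus lie on that hypersurface.

\medskip
\noindent{\bf 1.2.}
We solve this problem, up to the value of the constant, for the curves
$y^r=F(x)$ with $F$ a squarefree binary form of degree $rn$ and with $q$ large
in terms of $p$ and $r$. Here $r\geq3$, and $p$ is any prime not dividing $r$.
If $P_n(q)$ is the proportion of $\mu$-ordinary curves, then
\[
1-\frac{\lfloor r/2\rfloor}{q-1}\ \leq\ \liminf_{n\to\infty}P_n(q)
\ \leq\ \limsup_{n\to\infty}P_n(q)\ <\ 1,
\]
see Theorem \ref{thm main}. We do not prove that the limit exists.

For example, let $r=5$ and $p\equiv\pm2\pmod 5$. The curves have genus $10n-4$.
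At least $1-2/(q-1)-o(1)$ of them have the slopes
$0,\frac14,\frac12,\frac34,1$ with multiplicities $4n-4$, $4n$, $4n$, $4n$, $4n-4$.

\medskip
\noindent{\bf 1.3.}
The Hasse--Witt matrix detects only the multiplicities of the slopes $0$ and $1$.
To reach the other slopes we attach to each vertex of the polygon a vector bundle
$\E_D$ on the line. It depends on the branch divisor $D$, has rank independent
of $n$, and has no sections exactly when the Newton polygon passes through the
vertex. We show that, outside an exponentially small set of divisors, $\E_D$ has
on average one nonzero section, see Theorem \ref{thm mean}.

We count the pairs ($D$, section) by computing the cohomology of the variety of
pairs in low degrees and bounding its total Betti number. This is the strategy
of Ellenberg, Venkatesh and Westerland \cite{EVW} for torsion prime to $p$ in
class groups; for such torsion on superelliptic curves see \cite{Ki}. Our
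variety is defined in characteristic $p$ only, and we compute its cohomology by
a Lefschetz argument with two inputs. First, the motion of simple branch points
makes the variety transversal to collisions of branch points outside large
codimension. Second, the bundle has many sections along a large linear space
of divisors. The use of Artin's vanishing theorem for degeneracy loci goes back
to Fulton and Lazarsfeld \cite{FL}. The second input replaces their ampleness
hypothesis.

\medskip
\noindent{\bf 1.4.}
Section \ref{sec curves} introduces the polygons and states the main theorem.
In Section \ref{sec bundles} we construct the bundles and relate them to the
polygons. In Section \ref{sec motion} we move the branch points, and in
Section \ref{sec coll} we let them collide. Section \ref{sec coh} contains the
Lefschetz argument and Section \ref{sec count} the point count. Two remaining
questions are stated in Section \ref{sec further}.

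\section{Superelliptic curves}
\label{sec curves}

\subsection{The family}
Let {\it $r\geq3$ be an integer, $p$ a prime not dividing $r$, and $N=rn$ with
$n\geq2$.} Denote $k=\overline\F_p$. Let $X$ be the projective line with
coordinate $x$. We identify $\PP^N$ with the space of effective divisors of
degree $N$ on $X$, and denote by $U=U_N$ the open subset of reduced divisors.

Let $D\in U$ be the divisor of a binary form $F$. Let $C$ be the smooth
projective curve $y^r=F(x)$. Over $k$ it depends only on $D$. We have
\[
H^1_{\rm cris}(C/W(k))=\bigoplus_{b=1}^{r-1}\DD_b,
\]
where $\mu_r$ acts on $\DD_b$ as it acts on $y^b$. The space $\DD_b/p$ is the
first hypercohomology of the summand
\begin{equation}
\label{dR}
y^b\,\mc O_X(-bn)\ \longrightarrow\ y^b\,\Om_X(D)(-bn)
\end{equation}
of the de Rham complex. It has dimension $N-2$, and its subspace $\Fil$ of
regular forms has codimension $d_b=bn-1$.

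The Frobenius $\Phi:\DD_b\to\DD_{pb}$ and the Verschiebung $V$ satisfy
$\Phi V=V\Phi=p$, where indices are read modulo $r$. Modulo $p$ they are induced
by the $p$th power map on functions and by the Cartier operator on forms, and
\[
\ker\Phi=\on{im}V=\Fil,\qquad \ker V=\on{im}\Phi,
\]
see \cite{Od}.

\subsection{Newton polygons}
Let $0<a<r$. Let $\mathfrak o$ be the orbit of $a$ under multiplication by $p$
modulo $r$, and let $L=|\mathfrak o|$. Denote by $\nu_a$ the Newton polygon of
$\Phi^L$ on $\DD_a$, divided by $L$. It is a convex function on $[0,N-2]$
depending only on $\mathfrak o$. The slopes of $\nu_1,\dots,\nu_{r-1}$ together
are the slopes of $C$. Define
\[
\mu_a(d)=\frac1L\sum_{b\in\mathfrak o}\max(0,d-d_b).
\]
The map $\wedge^d\Phi$ on $\wedge^d\DD_b$ is divisible by $p^{\max(0,d-d_b)}$.
Hence $\nu_a\geq\mu_a$, and the end points coincide. The curve $C$ is called
{\it $\mu$-ordinary} if $\nu_a=\mu_a$ for all $a$. By convexity this means that
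\begin{equation}
\label{contact}
\nu_a(d_a)=\mu_a(d_a)
\end{equation}
for all $a$. By Poincar\'e duality, the conditions \eqref{contact} for $a$ and
for $r-a$ are equivalent.

\begin{thm}
\label{thm main}
There is a number $q_0=q_0(p,r)$ with the following property. Let $q\geq q_0$
be a power of $p$, and let $P_n(q)$ be the proportion of $D\in U_{rn}(\F_q)$
for which $C$ is $\mu$-ordinary. Then
\[
1-\frac{\lfloor r/2\rfloor}{q-1}\ \leq\ \liminf_{n\to\infty}P_n(q)
\ \leq\ \limsup_{n\to\infty}P_n(q)\ <\ 1.
\]
\end{thm}

The proof is completed in Section \ref{sec proof}.

\section{The bundle of a vertex}
\label{sec bundles}

\subsection{Integer exponents}
We fix $a$ and put $Q=p^L$, $R=Q-1$. For $i=0,\dots,L$ write
\[
p^ia=a_i+re_i,\qquad 0<a_i<r.
\]
Then $a_0=a_L=a$. The number $e=e_L=Ra/r$ satisfies $0<e<R$, and
$e_i=\lfloor e/p^{L-i}\rfloor$. An index $i$ with $0<i<L$ will be called
{\it high} if $a_i>a$ and {\it low} if $a_i<a$. Each such index is either high
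or low.

\begin{lem}
\label{lem digits}
Let $0<i<L$. If $p^{L-i}$ divides $e$, then $i$ is low. If $p^{L-i}$ divides
$e+1$, then $i$ is high.
\end{lem}

\begin{proof}
We have $p^{L-i}a_i=a+r(e-p^{L-i}e_i)$. In the first case this gives
$p^{L-i}a_i=a$. In the second case it gives $p^{L-i}(r-a_i)=r-a$.
\end{proof}

\subsection{Cartier sequences}
Let $X_i$ be the projective line with coordinate $x_i=x^{p^{L-i}}$. We get a
tower $X=X_L\to\dots\to X_0$. Put $t=x_0$. A sheaf on $X_i$ is regarded as a
sheaf on $X_0$ by direct image, and from now on $(m)$ denotes the twist by
$\mc O_{X_0}(m)$.

Let $D$ be a reduced divisor on $X$ of any degree, and let
$A=\sum_{z\in D}w_zz$ with integer {\it weights} $0\leq w_z<Q$. Let $z^{(i)}$ be
the image of $z$ in $X_i$. Put
\[
D_i=\sum z^{(i)},\qquad A_i=\sum\lfloor w_z/p^{L-i}\rfloor\,z^{(i)},
\]
\[
\mc L_i=\mc O_{X_i}(A_i),\qquad \mc M_i=\Om_{X_i}(A_i+D_i).
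\]
For $i=1,\dots,L$ there is an exact sequence of vector bundles on $X_0$,
\begin{equation}
\label{Cartier}
0\longrightarrow\mc L_{i-1}\longrightarrow\mc L_i
\xrightarrow{\ d\ }\mc M_i\xrightarrow{\ \mc C\ }\mc M_{i-1}\longrightarrow0,
\end{equation}
where $\mc C$ is the Cartier operator.

To see this, move a point $z\in D$ to $0$ by means of the coordinate $x-z$
or $1/x$. For $\nu\in p^{-i}\Z$ let $t^\nu=x_i^{p^i\nu}$. Near $0$ the sheaves
$\mc L_i$ and $\mc M_i$ come from the graded $k[t]$-modules with bases $t^\nu$
and $t^\nu dx_i/x_i$, where $\nu\in p^{-i}\Z$ and $\nu\geq-w_z/Q$. All maps
in \eqref{Cartier} preserve the degree $\nu$. If $\nu$ has denominator $p^i$,
then $d$ is bijective in degree $\nu$. Otherwise $d$ is zero and the two outer
maps are bijective. The same holds at $z\notin D$ with $w_z=0$, except that the
forms of degree $0$ are omitted.

\subsection{The bundles $\E_i$}
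We define vector bundles $\E_1,\dots,\E_L$ on $X_0$ and maps
\[
\mc L_i\xrightarrow{\ \al_i\ }\E_i\xrightarrow{\ \beta_i\ }\mc M_i,
\qquad \beta_i\al_i=d.
\]
Let $\E_1=\mc L_1/\mc L_0$, with the evident maps. If $i$ is high, let
\[
\E_{i+1}=(\E_i\oplus\mc L_{i+1})\big/\{(\al_if,-f)\mid f\in\mc L_i\},
\]
with $\al_{i+1}f=(0,f)$ and $\beta_{i+1}(s,f)=df$. If $i$ is low, let
\[
\E_{i+1}=\{(s,\om)\in\E_i\oplus\mc M_{i+1}\mid \beta_is=\mc C\om\},
\]
with $\al_{i+1}f=(0,df)$ and $\beta_{i+1}(s,\om)=\om$.

We write $\E_i[A]$ to show the dependence on $A$, and put $\E[A]=\E_L[A]$,
$\E^0=\E[0]$. The construction is defined over $\F_p$. It applies to families
of reduced divisors and commutes with base change.

\begin{lem}
\label{lem E}
\leavevmode
\begin{enumerate}
\item[(i)] The bundle $\E_i$ has rank $p^i-1$, and
$\chi(\E_i(-m))=\deg A_i-(p^i-1)m$. If $A=0$, then $\E_i$ is a sum of copies of
$\mc O(-1)$.
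\item[(ii)] We have $\ker\beta_i=\E_j$ for the largest high $j<i$, and
$\on{coker}\al_i=\E_j$ for the largest low $j<i$. If there is no such $j$, the
sheaf in question is zero.
\item[(iii)] If $i$ is high, then $\E_i$ is a subsheaf of $\E_L$. If $i$ is low,
then $\E_i$ is a quotient of $\E_L$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{Cartier}, $\E_i$ is an iterated extension of the bundles
$\mc L_j/\mc L_{j-1}$, $j\leq i$. For $A=0$ these bundles have no cohomology.
This gives (i).

If $i$ is high, then $\ker\beta_{i+1}=\E_i$ and
$\on{coker}\al_{i+1}=\on{coker}\al_i$. If $i$ is low, then
$\ker\beta_{i+1}=\ker\beta_i$ and $\on{coker}\al_{i+1}=\E_i$. This gives (ii).
In both cases $\ker\beta_i$ embeds in $\ker\beta_{i+1}$, and
$\on{coker}\al_{i+1}$ maps onto $\on{coker}\al_i$. This gives (iii).
\end{proof}

The generic fiber of $\E_i[A]$ does not depend on $A$. In the local grading
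introduced above, induction on $i$ gives the following description.

\begin{lem}
\label{lem local}
Near a point of weight $w$, the sheaf $\E_i$ comes from a graded $k[t]$-module
with basis $\eps_\nu$, where $\nu\in p^{-i}\Z\setminus\Z$ and $\nu\geq-w/Q$.
The vectors $\eps_\nu$ do not depend on $w$. Let $\nu$ have denominator $p^j$.
If all the indices $j,\dots,i-1$ are low, then $\beta_i\eps_\nu\ne0$. If all of
them are high, then $\al_it^\nu\ne0$.
\qed
\end{lem}

In particular $\E_i[0]\subset\E_i[A]\subset\E_i[0](D_0)$.

\subsection{Sections and the Newton polygon}
For $D\in U$ define
\[
\E_D=\E[eD](-an).
\]
This bundle has rank $R$. By Lemma \ref{lem E},
\begin{equation}
\label{gaps}
\chi\big(\E_i[eD](-an)\big)=(a-a_i)\,n.
\end{equation}
In particular $\chi(\E_D)=0$.

\begin{thm}
\label{thm crit}
Equality \eqref{contact} holds if and only if $H^0(\E_D)=0$.
\end{thm}

\begin{proof}
Let $C_i$ be the Frobenius twist $y_i^r=F_i(x_i)$ of $C$, where
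$y_i=y^{p^{L-i}}$. We have $y_0^a=y_i^{a_i}F_i^{e_i}$, and $d(y_0^a)=0$ on $C_i$
for $i\geq1$. Hence division by $y_0^a$ identifies the terms of the complex
\eqref{dR} for $C_i$ and $b=a_i$ with $\mc L_i(-an)$ and $\mc M_i(-an)$,
compatibly with the maps in \eqref{Cartier}. In this proof the twist by $-an$
is omitted from the notation.

Let $H_i=\DD_{a_i}(C_i)/p$ and $\bar H_i=H_i/\Fil=H^1(\mc L_i)$. The maps
$\Phi:H_i\to H_{i+1}$ and $V:H_{i+1}\to H_i$ are linear. Put $d=d_a$, and let
$\Psi_i:\wedge^dH_i\to\wedge^dH_{i+1}$ be the reduction of
$p^{-\max(0,d-d_{a_i})}\wedge^d\Phi$.

A semilinear endomorphism of a lattice has a slope equal to $0$ exactly when
its reduction is not nilpotent \cite{K1}. So \eqref{contact} means that
$\Psi_{L-1}\cdots\Psi_0$, viewed as a semilinear endomorphism of $\wedge^dH_L$,
is not nilpotent. The map $\Psi_0$ factors through the line $\wedge^d\bar H_0$,
and its image is $\wedge^d\Phi(H_0)$. Thus \eqref{contact} means that
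$\Psi_{L-1}\cdots\Psi_1(\wedge^d\Phi(H_0))$ has nonzero image in
$\wedge^d\bar H_L$.

Let $W\subset H_i$ have dimension $d$. If $i$ is high, then
$\Psi_i(\wedge^dW)$ is the line $\wedge^d\Phi(W)$ when $W\to\bar H_i$ is
injective, and is zero otherwise. If $i$ is low, then $\Psi_i(\wedge^dW)$ is the
line $\wedge^dV^{-1}(W\cap\Fil)$ when $W\to\bar H_i$ is surjective, and is zero
otherwise. For the second statement, lift a basis of $W\cap\Fil$ to vectors of
the form $Vv$ and use $\Phi V=p$.

Now let $W_i$ be the first hypercohomology of the complex
$\al_i:\mc L_i\to\E_i$. It maps to $H_i$. Since $H^0(\mc L_i)=0$, we have an
exact sequence
\begin{equation}
\label{W}
0\longrightarrow H^0(\E_i)\longrightarrow W_i\longrightarrow\bar H_i
\longrightarrow H^1(\E_i).
\end{equation}
The space $W_1=H^1(\mc L_0)$ maps isomorphically onto $\Phi(H_0)$. If $i$ is
high, the complexes for $i$ and $i+1$ are quasi-isomorphic, and
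$W_{i+1}=W_i$ maps to $H_{i+1}$ through $\Phi$. If $i$ is low, we have an exact
sequence $0\to\bar H_i\to W_{i+1}\to H^0(\E_i)\to0$. It maps to the sequence
$0\to\bar H_i\to H_{i+1}\to\Fil\to0$ given by $\Phi$ and $V$.

Call $i$ {\it regular} if $W_i\to\bar H_i$ is injective, for $i$ high or $i=L$,
or surjective, for $i$ low. By induction, if all indices below $i$ are regular,
then $W_i$ is a $d$-dimensional subspace of $H_i$ and
$\Psi_{i-1}\cdots\Psi_1(\wedge^dW_1)=\wedge^dW_i$. Hence \eqref{contact} holds
if and only if $1,\dots,L$ are regular.

If $L$ is regular, then $H^0(\E_L)=0$ by \eqref{W}. Conversely, let
$H^0(\E_L)=0$. Then also $H^1(\E_L)=0$. By Lemma \ref{lem E}(iii) we get
$H^0(\E_i)=0$ for high $i$ and $H^1(\E_i)=0$ for low $i$. So all indices are
regular.
\end{proof}

\begin{rem}
The divided exterior powers of $\Phi$ are those used by Goldring and Nicole
\cite{GN} to define the $\mu$-ordinary Hasse invariant. For $L=1$ the bundle
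$\E_D$ is a summand of the direct image of Raynaud's bundle of locally exact
forms \cite{Ra}. The replacement of a fractional exponent by integers congruent
to it modulo powers of $p$ is classical; it is applied to hyperelliptic
integrals in \cite{V}.
\end{rem}

\section{Motion of branch points}
\label{sec motion}

\subsection{First order deformations}
Fix $i$ and $m$. Let $z_1,\dots,z_M$ be the points of $D_i$. At each of them let
$\iota$ be the contraction with the coordinate vector field of $X_i$, and put
\[
\der=\al_i\circ\iota\circ\beta_i.
\]
This is an endomorphism of the generic fiber of $\E_i$, linear over $k(t)$.
For $s\in H^0(\E_i(-m))$ denote by $[\der s]_l\in H^1(\E_i(-m))$ the class of
the principal part of $\der s$ at $z_l$.

Let $\xi$ be a linear function on $H^1(\E_i(-m))$. By Serre duality on $X_i$,
the function $\al_i^*\xi$ is a section of $\Om_{X_i}(-A_i)(m)$. Therefore
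\[
\al_i^*\xi\cdot\beta_is\ \in\ H^0\big(\Om_{X_i}^{\otimes2}(D_i)\big).
\]

\begin{lem}
\label{lem KS}
Let the points $z_l$ move to first order with velocities $\dot z_l$. The
section $s$ extends to this deformation if and only if
$\sum_l\dot z_l[\der s]_l=0$. The number $\xi([\der s]_l)$ is the polar
coefficient of $\al_i^*\xi\cdot\beta_is$ at $z_l$.
\end{lem}

\begin{proof}
Let $\epsilon^2=0$. The translation $x_i\mapsto x_i+\epsilon$ acts trivially on
$X_j$ for $j<i$. On $X_i$ it acts on functions by $1+\epsilon\,\iota d$ and on
forms by $1+\epsilon\,d\iota$. By the definition of $\E_i$ it acts on the generic
fiber of $\E_i$ by $1+\epsilon\der$. Hence the deformed bundle near $z_l$ is
$(1-\epsilon\dot z_l\der)\,\E_i[\epsilon]$.

So $s+\epsilon s'$ is a section of the deformed bundle if and only if $s'$ has
the principal parts $-\dot z_l\,\der s$ at the points $z_l$ and no other poles.
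This proves the first statement. The second is the formula
$\xi([\der s]_l)=\on{Res}_{z_l}(\al_i^*\xi\cdot\iota\beta_is)$.
\end{proof}

\begin{lem}
\label{lem edge}
For $i=L$ the operator $\der$ lowers the local degree by $1/Q$, and
$\der\eps_{-e/Q}$ is a nonzero multiple of $\eps_{-(e+1)/Q}$.
\end{lem}

\begin{proof}
The map $\iota$ is bijective and lowers the degree by $1/Q$. By Lemmas
\ref{lem digits} and \ref{lem local}, we have $\beta_L\eps_{-e/Q}\ne0$ and
$\al_Lt^{-(e+1)/Q}\ne0$.
\end{proof}

\subsection{Jumping loci}
Let $\Conf_M$ be the variety of ordered $M$-tuples of distinct points of $X$.
Fix the weights of the points and the integer $m$. Denote by $h^0_i$, $h^1_i$
the dimensions of the cohomology groups of $\E_i(-m)$, and put
$\chi_i=h^0_i-h^1_i$.

\begin{prop}
\label{prop jump}
Let $O_i\subset\Conf_M$ be the open set on which $h^0_j=0$ for all high $j<i$
and $h^1_j=0$ for all low $j<i$.
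\begin{enumerate}
\item[(i)] At a point of $O_i$, for every section $s\ne0$ the classes
$[\der s]_l$ span $H^1(\E_i(-m))$.
\item[(ii)] The locus in $O_i$ on which $h^0_i$ and $h^1_i$ have given positive
values has codimension at least $h^0_i+h^1_i-1$.
\item[(iii)] Assume that $\chi_j\leq-c$ for high $j$ and $\chi_j\geq c$ for low
$j$, where $c>0$. Then for $i=1,\dots,L$ the locus in $\Conf_M$ on which
$h^0_ih^1_i\ne0$ has codimension at least $\min(c,|\chi_i|)$.
\end{enumerate}
\end{prop}

\begin{proof}
On $O_i$ the maps $s\mapsto\beta_is$ and $\xi\mapsto\al_i^*\xi$ are injective by
Lemma \ref{lem E}(ii). So $\al_i^*\xi\cdot\beta_is\ne0$ for nonzero $s$ and
$\xi$. A quadratic differential on the line with at most simple poles is
determined by its polar coefficients. Now (i) follows from Lemma \ref{lem KS}.

The bundle $\E_i$ depends only on the points of $D_i$, and the passage from $D$
to $D_i$ is a homeomorphism of configuration spaces. So we may use the points
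of $D_i$ as coordinates. Give the locus in (ii) its reduced structure and take
a smooth point of it. Since $h^0_i$ is constant on the locus, every section
extends along every tangent vector. By Lemma \ref{lem KS} the tangent space is
annihilated by the polar coefficients of all products
$\al_i^*\xi\cdot\beta_is$. These products have at least $h^0_i+h^1_i-1$ distinct
orders at any given point, so they span a space of at least that dimension.
This proves (ii).

We prove (iii) by induction on $i$. The complement of $O_i$ is the union of the
loci $h^0_jh^1_j\ne0$ with $j<i$, and so has codimension at least $c$. On $O_i$
we apply (ii) and the inequality $h^0_i+h^1_i-1\geq|\chi_i|$.
\end{proof}

\subsection{A divisor with many sections}

\begin{lem}
\label{lem seed}
Let $N_*$ be a positive multiple of $Q$, and let $D_*$ be the divisor of zeros
of the squarefree polynomial $x^{N_*}-x$. Then $\E[eD_*](-m_*)$ has a nonzero
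section for
\[
m_*=\Big\lfloor N_*\Big(\frac ar+\frac1{rQ}\Big)\Big\rfloor-1.
\]
\end{lem}

\begin{proof}
Let $p^j$ be the denominator of $e/Q$. Then $p\nmid e_j$ and $e_i=p^{i-j}e_j$
for $j\leq i\leq L$. The indices $j,\dots,L-1$ are low by Lemma
\ref{lem digits}. Put
\[
G_i=x_i^{N_*}-x_i,\qquad
\om_i=-e_j\,G_i^{-e_i}\,\frac{dG_i}{G_i}=e_j\,G_i^{-e_i-1}dx_i.
\]
Then $d(G_j^{-e_j})=\om_j$ and $\mc C\om_{i+1}=\om_i$ for $i\geq j$. Hence
\[
s=\big(\al_j(G_j^{-e_j}),\,\om_{j+1},\dots,\om_L\big)
\]
is a section of $\E[eD_*]$, and $\beta_Ls=\om_L\ne0$.

The map $\al_j$ annihilates $\mc L_0$. So near infinity we may replace
$G_j^{-e_j}$ by $G_j^{-e_j}-x_j^{-e_jN_*}$, which vanishes on $X_j$ to order
$(e_j+1)N_*-1$. The form $\om_i$ vanishes at infinity on $X_i$ to order
$(e_i+1)N_*-2$. Finally,
\[
\frac{e_i+1}{p^i}=\frac ar+\frac{r-a_i}{rp^i}\ \geq\ \frac ar+\frac1{rQ},
\]
so $(e_i+1)N_*-2\geq p^im_*$. Thus $s$ vanishes at $t=\infty$ to order at least
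$m_*$.
\end{proof}

\section{Collisions of branch points}
\label{sec coll}

From now on $n$ is large in terms of $p$ and $r$. We put
\begin{equation}
\label{param}
u=\Big\lfloor\frac n{50\,Q}\Big\rfloor,\qquad m=an-v,\qquad \chi=Rv,
\end{equation}
where $v$ is an integer with $|\chi|\leq u/2$. Thus
$\E[eD](-m)=\E_D(v)$ has Euler characteristic $\chi$.

\subsection{Limit bundles}
For any effective divisor $D$ on $X$ let $D_0$ be its direct image on $X_0$.
Consider the relative Quot scheme over $\PP^N$ whose fiber at $D$ parametrizes
subsheaves of length $eN$ in $\E^0(D_0)/\E^0$. The subsheaves $\E[eD]/\E^0$ give
a section over $U$. Let $\bU=\bU_N$ be its closure. We get an open immersion
and a projective birational map,
\[
\jmath:U\to\bU,\qquad \rho:\bU\to\PP^N.
\]
This definition makes sense for every $N$, divisible by $r$ or not. A point
$\eta\in\bU$ over $D$ determines a bundle $\E_\eta$ with
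$\E^0\subset\E_\eta\subset\E^0(D_0)$.

Let $N=N'+N''$. The addition map $\Conf_{N'}\times\PP^{N''}\to\PP^N$ is \'etale
on the open set of disjoint pairs. There the sheaves $\E^0(D_0)/\E^0$ and
$\E[eD]/\E^0$ split into two summands according to their supports. Closure
commutes with \'etale base change, so we get the following statement.

\begin{lem}
\label{lem chart}
The open set of disjoint pairs in $\Conf_{N'}\times\bU_{N''}$ is \'etale over
$\bU_N$. The preimage of $U_N$ in it coincides with the preimage of $U_{N''}$.
\qed
\end{lem}

\subsection{The variety of sections}
Let $H=H^1(\E^0(-m))$, a space of dimension $Rm$. Let $\mc H$ be the vector
bundle on $\PP^N$, and $\mc T\subset\rho^*\mc H$ the subbundle on $\bU$, with
fibers
\[
\mc H_D=H^0\big((\E^0(D_0)/\E^0)(-m)\big),\qquad
\mc T_\eta=H^0\big((\E_\eta/\E^0)(-m)\big).
\]
The connecting homomorphism is a map $\gamma:\mc H\to H\otimes\mc O$. Its
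restriction to $\mc T_\eta$ has kernel $H^0(\E_\eta(-m))$ and cokernel
$H^1(\E_\eta(-m))$. We have $\on{rank}\mc T-\dim H=\chi$.

Let $\PP(\mc T)$ be the bundle of lines in $\mc T$, and let
$\bY\subset\PP(\mc T)$ be the zero scheme of $\gamma$. Let $\pi:\bY\to\bU$ be the
projection and $Y=\pi^{-1}(U)$.

For $\eta\in\bU$ write $\rho(\eta)=D'+D''$, where $D'$ is the sum of the points
of multiplicity one. Let $N'$, $N''$ be the degrees of $D'$, $D''$. The divisors
with $N''>2u$ form a closed subset $B\subset\PP^N$, and $\dim B\leq N-u$.

\begin{prop}
\label{prop smooth}
There is a closed subset $\Sigma\subset\bU$ of dimension at most $N-u$ with the
following property. If $\eta\notin\Sigma\cup\rho^{-1}(B)$, then, in the chart of
Lemma \ref{lem chart}, the map $\bY\to\bU_{N''}$ is smooth at all points over
$\eta$.
\end{prop}

\begin{proof}
Let $\eta\notin\rho^{-1}(B)$, and let $s$ be a nonzero section of $\E_\eta(-m)$.
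In the chart, $\PP(\mc T)$ is smooth over $\bU_{N''}$, and $\bY$ is cut out by
$\dim H$ equations. The first statement of Lemma \ref{lem KS} is local at the
moving points, so it applies to $\E_\eta$ and the points of $D'$. By the
Jacobian criterion, the map is smooth at $(\eta,s)$ if the classes $[\der s]_z$,
$z\in D'$, span $H^1(\E_\eta(-m))$.

Suppose that a nonzero linear function $\xi$ annihilates all these classes. By
Lemma \ref{lem edge}, at each $z\in D'$ either the coefficient of $\eps_{-e/Q}$
in $s$ is zero, or $\xi$ annihilates the class of the principal part
$\eps_{-(e+1)/Q}$. One of the two alternatives holds at all points of a divisor
$I\leq D'$ of degree $b=\lceil n/4\rceil$. We have
\[
\E[eD']\subset\E_\eta\subset\E[eD'](D_0'').
\]
In the first case $s$ is a section of $\E[eD'-I](D_0'')(-m)$. In the second case
$\xi$ factors through the first cohomology of $(\E_\eta+\E[eD'+I])(-m)$, which
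is a quotient of that of $\E[eD'+I](-m)$. Therefore
\begin{equation}
\label{bad}
H^0\big(\E[eD'-I](N''-m)\big)\ne0\quad\text{or}\quad
H^1\big(\E[eD'+I](-m)\big)\ne0.
\end{equation}

We apply Proposition \ref{prop jump}(iii) to these two families. Passing from
$N$ to $N'$ points and changing the twist alters the Euler characteristics
\eqref{gaps} by at most $5Qu\leq n/10$. The divisor $\mp I$ alters them by at most
$b$, and by exactly $\mp b$ for $i=L$. So the hypothesis holds with $c=n/2$, and
$\chi_L\leq-n/8$ in the first case, $\chi_L\geq n/8$ in the second.

Hence the tuples $D'$ satisfying \eqref{bad} for some $I$ form a subset
$S_{N'}\subset\Conf_{N'}$ of codimension at least $n/8\geq u$. We take for
$\Sigma$ the closure of the union of the images of $S_{N'}\times\bU_{N''}$,
$N''\leq2u$.
\end{proof}

\subsection{A linear space of divisors}

\begin{prop}
\label{prop linear}
There is a linear subspace $\Pi\subset\PP^N$ of dimension at least $u$ such that
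$h^0(\E_\eta(-m))\geq u$ for all $\eta\in\rho^{-1}(\Pi)$.
\end{prop}

\begin{proof}
Choose a multiple $N_*$ of $Q$ with $u\leq N-N_*<u+Q$. Let $\Pi$ consist of the
divisors containing the divisor $D_*$ of Lemma \ref{lem seed}.

Let $\eta\in\rho^{-1}(\Pi)$. We claim that $\E[eD_*]\subset\E_\eta$. Choose a
complete discrete valuation ring mapping to $\bU$, with closed point $\eta$ and
generic point in $U$. After a finite extension the corresponding divisor is a
sum of sections. Choose one of these sections through each point of $D_*$. They
form a family $\tilde D_*$ of reduced divisors. The map from
$\E[e\tilde D_*]$ to the universal quotient on the Quot scheme is zero on the
generic fiber. The universal quotient is flat, so the map is zero. This proves
the claim.

By Lemma \ref{lem seed},
\[
h^0(\E_\eta(-m))\ \geq\ m_*-m+1\ \geq\ n/Q-2u-Q-1\ \geq\ u.\qedhere
\]
\end{proof}

\section{Cohomology in low degrees}
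\label{sec coh}

\subsection{Perverse estimates}
Fix a prime $\ell\ne p$. Cohomology is taken over $k$, with coefficients in
$\Ql$ unless a complex is indicated. We use the middle perversity, so that
$\Ql\in\pD d$ on a smooth variety of dimension $d$. We need the following
facts, see \cite[4.1.2, 4.2.4]{BBD}.
\begin{enumerate}
\item[(P1)] If the fibers of $f$ have dimension at most $d$, then $Rf_*$ maps
$\pD w$ to $\pD{w-d}$.
\item[(P2)] If $f$ is affine, then $Rf_!$ preserves $\pD w$.
\item[(P3)] If $\mc A\in\pD w$ and $S$ is a closed subset, then the cohomology
with supports $H^i_S(\mc A)$ vanishes for $i<w-\dim S$.
\end{enumerate}

\begin{lem}
\label{lem Artin}
Let $\mc V$ be a vector bundle on a variety $S$, let $E$ be a vector space, and
let $\gamma:\mc V\to E\otimes\mc O$ be a linear map. Let
$f:\PP(\mc V)\setminus\{\gamma=0\}\to S$ be the projection. Then $Rf_!$ maps
$\pD w$ to $\pD{w-\dim E+1}$.
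\end{lem}

\begin{proof}
The map $f$ is the composition of an affine map to $S\times\PP(E)$ and the
projection to $S$. Apply (P2) and (P1).
\end{proof}

\subsection{A Lefschetz theorem}

\begin{thm}
\label{thm Lef}
Let $U'\subset U$ be an open subset whose complement has codimension at least
$u$. Then the restriction map
\[
H^i(\PP(\mc T)|_U)\longrightarrow H^i(Y|_{U'})
\]
is bijective for $i\leq u-|\chi|-3$.
\end{thm}

\begin{proof}
Let $\mc G=R\jmath_*\Ql$. Let $W=\PP(\mc T)\setminus\bY$, with projection
$f:W\to\bU$. Put
\[
\mc P=Rf_!f^*\mc G,\qquad \mc K=R\pi_*\pi^*\mc G.
\]
There is a distinguished triangle
\begin{equation}
\label{triangle}
\mc P\longrightarrow\bigoplus_{l=0}^{eN-1}\mc G[-2l]\longrightarrow\mc K
\longrightarrow\mc P[1].
\end{equation}
The cohomology of its middle term is $H^*(\PP(\mc T)|_U)$.

\smallskip
{\it Step 1. The complexes $\mc P$ and $R\rho_*\mc P$ lie in $\pD{N+\chi}$.}

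By smooth base change, $f^*\mc G$ is the direct image of $\Ql$ from the smooth
variety $W|_U$ of dimension $N+eN-1$. So $f^*\mc G\in\pD{N+eN-1}$, and
Lemma \ref{lem Artin} gives the statement for $\mc P$.

The natural map $g:W\to\PP(\mc H)\setminus\{\gamma=0\}$ is proper, and its
restriction to $W|_U$ is an immersion. Hence $Rg_*f^*\mc G\in\pD{N+eN-1}$ by
(P1). The direct image with compact supports of this complex on $\PP^N$ is
$R\rho_*\mc P$. So Lemma \ref{lem Artin} for $\mc H$ gives the statement for
$R\rho_*\mc P$.

The complexes $\mc G$ and $R\rho_*\mc G$ lie in $\pD N$ by (P1). Therefore
\begin{equation}
\label{depth}
\mc K,\ R\rho_*\mc K\ \in\ \pD{N-|\chi|-1}.
\end{equation}

\smallskip
{\it Step 2. We have $H^i(\bU,\mc P)=0$ for $i\leq u-|\chi|$.}

Let $\Pi$ be the subspace of Proposition \ref{prop linear}. It is given by at
most $N-u$ linear equations. By Step 1 and Lemma \ref{lem Artin}, with $S$ a
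point,
\[
H^i_c(\PP^N\setminus\Pi,\,R\rho_*\mc P)=0\qquad\text{for } i\leq u+\chi.
\]
The stalk of $\mc P$ at $\eta$ is $\mc G_\eta\otimes R\Gamma_c(W_\eta)$. If
$\eta$ lies over $\Pi$, then $W_\eta$ is the complement in a projective space of
a linear subspace of dimension at least $u-1$. So the stalk is concentrated in
degrees $\geq2u$, and $H^i(\rho^{-1}(\Pi),\mc P)=0$ for $i<2u$. The two
vanishing statements give Step 2.

\smallskip
{\it Step 3. The map $H^i(\bU,\mc K)\to H^i(U,\mc K)=H^i(Y)$ is bijective for
$i\leq u-|\chi|-3$.}

Let $\mc A$ be the cone of $\mc K\to R\jmath_*\jmath^*\mc K$. By \eqref{depth}
and (P1), both $\mc A$ and $R\rho_*\mc A$ lie in $\pD{N-|\chi|-2}$.

Let $\eta\notin\Sigma\cup\rho^{-1}(B)$. In the chart of Lemma \ref{lem chart},
both $\bU$ and $\bY$ are smooth over $\bU_{N''}$ at the points over $\eta$, and
$U$, $Y$ are the preimages of $U_{N''}$. By smooth base change, $\pi^*\mc G$
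coincides at these points with the direct image of $\Ql$ from $Y$. Since $\pi$
is proper, $\mc A_\eta=0$.

Thus outside $\rho^{-1}(B)$ the support of $\mc A$ has dimension at most $N-u$.
Also $\dim B\leq N-u$. By (P3) the groups
\[
H^i(\bU\setminus\rho^{-1}(B),\,\mc A)\qquad\text{and}\qquad
H^i_B(\PP^N,\,R\rho_*\mc A)
\]
vanish for $i\leq u-|\chi|-3$. Hence so does $H^i(\bU,\mc A)$. This gives Step 3.

\smallskip
By \eqref{triangle} and Steps 2 and 3, the map $H^i(\PP(\mc T)|_U)\to H^i(Y)$ is
bijective in the stated range. By \eqref{depth} and (P3), so is the map
$H^i(U,\mc K)\to H^i(U',\mc K)=H^i(Y|_{U'})$.
\end{proof}

\section{Counting sections}
\label{sec count}

In this section $K$ and the constants in $O(\ )$ depend only on $p$ and $r$.

\subsection{The exceptional set}
For $D\in U$ put
\[
\mc V_D=\bigoplus_{i\ \rm low}\E_i[eD](-m)\ \oplus
\bigoplus_{i\ \rm high}\E_i[eD]^\vee(m-2).
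\]
Let $U'\subset U$ be the open set on which $H^1(\mc V_D)=0$. By Serre duality it
corresponds to the set $O_L$ of Proposition \ref{prop jump}.

Let $Z\subset U$ be the closed set of divisors such that
\[
H^0(\E_i[eD](u-an))\ne0\ \text{ for a high } i,\quad\text{or}\quad
H^1(\E_i[eD](-u-an))\ne0\ \text{ for a low } i.
\]
It does not depend on $v$. By \eqref{gaps} and Proposition \ref{prop jump}(iii),
it has codimension at least $n/2$. If $D\notin Z$, then $\mc V_D$ is a sum of
line bundles of degree at least $u/2-1$. In particular $U\setminus Z\subset U'$.

Let $\hat Y$ be the variety of pairs $(D,s)$ with $D\in U'$ and
$0\ne s\in H^0(\E_D(v))$.

\begin{lem}
\label{lem hatY}
The variety $\hat Y$ is smooth of pure dimension $N+\chi$. If $S\subset U$ is
closed of codimension $c\geq|\chi|$, then its preimage in $\hat Y$ has
codimension at least $(c-|\chi|-1)/2$.
\end{lem}

\begin{proof}
The first statement follows from Proposition \ref{prop jump}(i),
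Lemma \ref{lem KS} and the Jacobian criterion.

Consider the part of $S\cap U'$ on which the numbers $h^0\geq1$ and $h^1$ of
$\E_D(v)$ are constant. If $h^1=0$, its preimage has codimension at least $c$.
Otherwise, by Proposition \ref{prop jump}(ii), its preimage has codimension at
least
\[
\max(c,\,h^0+h^1-1)-h^1\ \geq\ (c+\chi-1)/2.\qedhere
\]
\end{proof}

The minors defining $U'$ have degree growing with $n$, which is bad for
estimates of Betti numbers. We therefore replace $\hat Y$ by another variety.
Let $\varrho$ be the rank of $\mc V_D$. Let $\tilde Y$ be the variety of tuples
$(D,s,\sigma_1,\dots,\sigma_\varrho)$, where $D\in U$,
$0\ne s\in H^0(\E_D(v))$, and the $\sigma_l$ are sections of $\mc V_D$ linearly
independent over $k(t)$. The existence of such sections implies $D\in U'$. So
$\tilde Y$ is an open subset of a vector bundle over $\hat Y$, and is smooth.

\begin{lem}
\label{lem tildeY}
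The map $H^i(U)\to H^i(\tilde Y)$ is bijective for $i\leq u/3$. For
$D\in U(\F_q)\setminus Z$, the proportion of independent tuples
$(\sigma_1,\dots,\sigma_\varrho)$ over $\F_q$ is $1+O(q^{-u/2})$.
\end{lem}

\begin{proof}
Let $\mc T^\times$ be the complement of the zero section in $\mc T|_U$. It has
the same cohomology as $U$ in degrees $\leq u$. It is a $\mathbb G_m$-torsor
over $\PP(\mc T)|_U$, and its restriction to $Y|_{U'}$ is $\hat Y$. By
Theorem \ref{thm Lef} and the Gysin sequences, $H^i(U)\to H^i(\hat Y)$ is
bijective for $i\leq u/3$.

Let $D\notin Z$, and split $\mc V_D$ into line bundles. A proper subspace of the
generic fiber of $\mc V_D$ has zero intersection with one of the summands.
Hence the sections lying in that subspace have codimension at least $u/2$ in
$H^0(\mc V_D)$. Choosing the $\sigma_l$ one at a time we obtain the second
statement, and we see that the dependent tuples have codimension at least $u/2$.

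By Lemma \ref{lem hatY}, the preimage of $Z$ in $\hat Y$ also has codimension at
least $u/2$. So $\tilde Y$ is obtained from a vector bundle over $\hat Y$ by
removing a closed subset of codimension at least $u/2$. This does not change
the cohomology in degrees $\leq u/3$.
\end{proof}

\subsection{Equations of bounded degree}
Let $T\subset\mathbb A^{M}$ be defined by $M'$ equations of degree at most $d$.
We use two known estimates.
\begin{enumerate}
\item[(E1)] We have $\sum_i\dim H^i_c(T)\leq3(d+2)^{M+M'}$, see
\cite[Theorem 12]{K2}.
\item[(E2)] If $S$ is the image of an open subset of $T$ under a coordinate
projection, then $\#S(\F_q)\leq d^{M'}q^{\dim S}$.
\end{enumerate}
For (E2), note that the sum of the degrees of the components of $T$ is at most
$d^{M'}$ by B\'ezout's inequality, and that projections do not increase degrees
\cite{He}. An irreducible affine variety of degree $\Delta$ and dimension
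$\delta$ has at most $\Delta q^\delta$ points with coordinates in $\F_q$.

Call a closed subset of $U$ {\it elementary} if it is a union of at most $L+2$
sets, each defined by the nonvanishing of $H^0$ or $H^1$ of a bundle
$\E_i[eD](-m')$ with $0\leq m'\leq N$. For example, $Z$ is elementary.

\begin{lem}
\label{lem bounds}
There is $K$ such that the sums of the Betti numbers of $U$ and of $\tilde Y$
are at most $K^n$, and such that $\#S(\F_q)\leq K^nq^{\dim S}$ whenever $S$ is
an elementary subset of $U$ or the preimage of such a subset in $\hat Y$.
\end{lem}

\begin{proof}
Split $U$ into two strata, according as $D$ avoids $\infty$ or contains it. On a
stratum, $D$ is given by a monic polynomial $F(x)$ of degree $N$ or $N-1$. It is
squarefree if and only if $G_1F+G_2F'=1$ for some polynomials $G_1,G_2$, which
are unique if $\deg G_2<\deg F$.

Each of the sheaves $\E_i[eD](-D_0)$ and $\E_i[eD]^\vee$ is a subsheaf of a fixed
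bundle, namely $\E_i[0]$ or its dual. It consists of the sections whose value at
$z^{(0)}$ satisfies certain linear conditions for every $z\in D$. The conditions
at a finite point $z$ are the translates of those at $0$. So, after trivializing
the fixed bundle over the affine line, they read $\Theta(z)\,s(z^Q)=0$, where
$\Theta$ is a polynomial matrix independent of $n$ and $D$.

Thus a section of one of these sheaves, twisted by an integer of size $O(n)$, is
a vector $s(t)$ of polynomials of degree $O(n)$, subject to linear conditions at
infinity and to an equation
\[
\Theta(x)\,s(x^Q)=F(x)\,G(x).
\]
Here the polynomial vector $G$ is determined by $s$ and $F$. Groups $H^1$ are
covered by Serre duality. Altogether we have $O(n)$ quadratic equations in
$O(n)$ coefficients.

The closed conditions $s=0$ and $\det(\sigma_1,\dots,\sigma_\varrho)=0$ are
given by $O(n)$ equations of bounded degree. The lemma follows from (E1),
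excision, Poincar\'e duality and (E2).
\end{proof}

\subsection{The average number of sections}

\begin{thm}
\label{thm mean}
Let $q$ be a power of $p$ that is large in terms of $p$ and $r$. Then
$\#Z(\F_q)\leq q^{N-u/12}$ and, uniformly for $R|v|\leq u/2$,
\[
\frac1{\#U(\F_q)}\sum_{D\in U(\F_q)\setminus Z}\big(q^{h^0(\E_D(v))}-1\big)
\ =\ q^{Rv}\big(1+O(q^{-u/12})\big).
\]
\end{thm}

\begin{proof}
By \eqref{param} we can take $q$ so large that $K^n\leq q^{u/50}$ for all large
$n$. The bound for $Z$ then follows from Lemma \ref{lem bounds}.

Let $S$ be a smooth variety of pure dimension over $\F_q$. By the trace formula
and Poincar\'e duality, $q^{-\dim S}\#S(\F_q)$ is the alternating trace of the
arithmetic Frobenius on $H^*(S)$. Its eigenvalues on $H^i(S)$ have absolute
value at most $q^{-i/2}$ by \cite{De}. The map $\tilde Y\to U$ is defined over
$\F_p$. Hence Lemmas \ref{lem tildeY} and \ref{lem bounds} give
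\[
q^{-\dim\tilde Y}\,\#\tilde Y(\F_q)=q^{-N}\,\#U(\F_q)+O(K^nq^{-u/6}).
\]
The left-hand side equals
\[
q^{-N-\chi}\sum_{D\in U'(\F_q)}\theta(D)\,\big(q^{h^0(\E_D(v))}-1\big),
\]
where $\theta(D)\in[0,1]$ is the proportion of independent tuples. By Lemmas
\ref{lem hatY} and \ref{lem bounds}, the divisors $D\in Z$ contribute at most
$K^nq^{-u/2}$. For the other divisors $\theta(D)=1+O(q^{-u/2})$. Since
$\#U(\F_q)=q^N-q^{N-2}$, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
\label{sec proof}
Let $\mathbf P$ and $\mathbf E$ denote probability and expectation for the
uniform measure on $U(\F_q)\setminus Z$. This set has density $1-O(q^{-u/12})$
in $U(\F_q)$. Put $\delta=h^0(\E_D)$. Theorem \ref{thm mean} with $v=0$ gives
\begin{equation}
\label{first}
\mathbf E(q^\delta-1)=1+o(1).
\end{equation}
Hence $\mathbf P(\delta>0)\leq1/(q-1)+o(1)$. By Theorem \ref{thm crit}, this
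bounds the proportion of divisors violating \eqref{contact}. Summing over
$a=1,\dots,\lfloor r/2\rfloor$ we get the lower bound in Theorem \ref{thm main}.

For the upper bound we show that \eqref{first} is not due to rare bundles with
many sections. Write $\E_D=\bigoplus_{l=1}^R\mc O(\lambda_l-1)$ and put
$\kappa=\max|\lambda_l|$. Then $\delta$ is the sum of the positive $\lambda_l$,
and $-\delta$ is the sum of the negative ones. So $\delta\leq R\kappa/2$. For
$v\geq0$ we have $\kappa>v$ if and only if $H^0(\E_D(-v))\ne0$ or
$H^1(\E_D(v))\ne0$.

Put $v_0=\lfloor u/(12R)\rfloor$. For $0\leq v\leq v_0$, Theorem \ref{thm mean}
and the identity $h^0(\E_D(v))=Rv+h^1(\E_D(v))$ give
\[
\mathbf E\big(q^{h^0(\E_D(-v))}-1\big)=O(q^{-Rv}),\qquad
\mathbf E\big(q^{h^1(\E_D(v))}-1\big)=O(q^{-Rv}).
\]
Thus $\mathbf P(\kappa>v)=O(q^{-Rv})$. For fixed $v_1$, the divisors with
$v_1<\kappa\leq v_0$ therefore contribute to \eqref{first} at most
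\[
\sum_{v>v_1}q^{Rv/2}\,O(q^{-R(v-1)})=O(q^{R-Rv_1/2}).
\]

The set $\{\kappa>v_0\}$ is elementary, and has codimension at least $Rv_0$ by
Proposition \ref{prop jump}(iii). By Lemmas \ref{lem hatY} and \ref{lem bounds}
with $\chi=0$, its contribution to \eqref{first} is
$O(K^nq^{-(Rv_0-1)/2})=o(1)$.

Hence there is $v_1$, independent of $n$, such that for large $n$ the divisors
with $\kappa\leq v_1$ contribute at least $1/2$ to \eqref{first}. It follows
that $\mathbf P(\delta>0)\geq\frac12q^{-Rv_1/2}$. By Theorem \ref{thm crit}, the
corresponding curves are not $\mu$-ordinary.
\qed

\section{Further directions}
\label{sec further}

The averages in Theorem \ref{thm mean} are those of a random bundle of rank $R$
and Euler characteristic zero on the line, where each bundle is weighted by the
inverse order of its automorphism group. Such a bundle has no sections with
probability $\prod_{i=1}^{R-1}(1-q^{-i})$. For odd $r$ this suggests the formula
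\[
\lim_{n\to\infty}P_n(q)=\prod_{0<a<r/2}\ \prod_{i=1}^{p^{L(a)}-2}(1-q^{-i}),
\]
where $L(a)$ is the length of the orbit of $a$. We have no proof of it.

One may also consider the covers $y^r=\prod F_j^{\,j}$ with arbitrary inertia
types. Our argument needs the Euler characteristics \eqref{gaps} of the
intermediate bundles to grow linearly with the number of branch points. This
fails when all inertia types are about equally frequent, and that case is not
covered here.

\end{document}
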